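\documentclass[12pt]{article}

\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{times}
\usepackage{setspace}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\proofinapp}[1]{\noindent\textit{Proof.} See Appendix~\ref{#1}.\medskip}
\newcommand{\one}{\mathbf 1}
\newcommand{\uw}{\underline\omega}
\newcommand{\bz}{\bar z}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Evaluation and Assignment with Networked Competition When Not Everyone Works}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabrales and Cheng (2026) study a planner who assigns workers to networked positions and chooses the weight of effort in their evaluation. On a range of weights that keeps everyone working, one cutoff separates positive from negative assortative assignment. We solve their problem over all weights and all pure equilibria, with no interiority assumption. The optimal weight either has a closed form or leaves some worker indifferent about giving up. If nobody gives up, the optimal assignment follows an explicit index, and the policy is also optimal against mixed and correlated play. With uniform comparisons and moderate spillovers, sorting is positive at the top and negative at the bottom. The single cutoff does not extend, even under the original assumptions. The largest possible number of policy regimes with $n$ workers is $2^{n+O(\log n)}$ if nobody gives up, and exactly $n!$ in general.
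\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

An evaluation rule rarely motivates everybody. A worker who is far ahead of her benchmark can coast, and one who is far behind may stop trying. An organization could avoid both outcomes by rewarding little other than effort. It need not want to, because the rule that keeps everyone working may draw little effort from each.

This paper studies that choice in the model of \citet{CC2026}, henceforth CC. Positions are linked by a competition network and a spillover network. A planner assigns agents to positions and chooses the weight $\omega$ of effort in evaluation, while the weight of effort in true output is $s$. The main result of CC, their Proposition~3, is a two-policy rule. Below a cutoff value of $s$, the planner sorts positively and overweights effort. Above it, the planner sorts negatively and underweights effort. The result confines $\omega$ to an interval on which every agent works under every assignment, and it selects the all-active equilibrium. Its assumptions also force every Katz centrality to be below two. An appendix of CC gives two sufficient conditions for lower weights to be unprofitable, but does not determine the optimum when they fail.

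We remove these restrictions. Proposition~\ref{prop:general} characterizes the optimum over all $\omega\in(0,1]$ and all pure equilibria. When the common shifter of performance is nonnegative, it needs no condition on either network. The optimal weight is an explicit function of the average net advantage of those who work, unless some agent is exactly indifferent about giving up. The sorting index of CC acquires a second term, which rewards spillovers onto idle positions. Proposition~\ref{prop:closed} turns this into a list of closed-form policies. If the best of them passes a simple test, no policy does better in any mixed or correlated equilibrium. The two-policy rule is the special case in which everyone works.

The solution is especially simple when each agent is compared with the average of the others and spillovers are uniform and moderate (Proposition~\ref{prop:uniform}). Above a first cutoff, the planner leaves the most talented agents idle in the best positions and sorts the rest negatively. The negatively sorted block grows with $s$, and so does the evaluation weight.

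We then ask whether the two-policy rule holds on the whole range under the assumptions of CC. It does not, and we determine how badly it can fail (Propositions~\ref{prop:regimes} and~\ref{prop:loss}). When agents may coast but never give up, the largest number of regimes is $2^n$ up to a polynomial factor. When they may also give up, each of the $n!$ assignments can be uniquely optimal on its own interval of $s$. The two policies can lose all but an exponentially small share of output, and finding the optimum is NP-hard.

Our work builds most directly on CC. The model, the interior success margin and the formula for the stationary weight are theirs. So is the expression for total effort on a given active set, which their Appendix~A.6 uses to bound corner equilibria. We determine which active sets are equilibria and optimize over them.

The paper also draws on the theory of network games. \citet{BCZ2006} relate effort to centrality, and \citet{BKD2014} describe corner equilibria through active sets. Our comparison lemma is a standard fact about linear complementarity problems \citep{CV1972}, which \citet{BC2010} connect to network games. Bounding correlated play by extreme strategies follows \citet{MR1990}, although our game is not supermodular.

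Finally, \citet{MTV2022} study complacency and discouragement in noisy contests, and we use their terms. Optimal sorting that mixes several patterns arises for other reasons in \citet{BTWZ2023} and \citet{KW2026}. Counting regimes amounts to counting the breakpoints of a parametric program, as in \citet{Carstensen1983}.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:analysis} solves the effort game and the planner's problem. Section~\ref{sec:regimes} counts regimes and measures the loss from the two-policy rule. Section~\ref{sec:conclusion} concludes, and the appendix contains the proofs.

\section{Model}\label{sec:model}

\subsection{Timing and performance score}

There are $n\ge2$ agents with types $a_i>0$ and $n$ positions $J=\{1,\dots,n\}$. In Stage~1 the planner picks a bijection $m$ from agents to positions and a weight $\omega\in(0,1]$. In Stage~2 the agent at position $j$ picks an effort $E_j\ge0$. Let $a^{(m)}$ list the types in position order. Given a nonnegative spillover matrix $M$ and a shifter $\alpha\in\mathbb R$, advantages and scores are
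\[
c^{(m)}:=Ma^{(m)}+\alpha\one,\qquad x:=\omega E+(1-\omega)c^{(m)}.
\]
Put $b:=M^\top\one$ and $B(m):=b^\top a^{(m)}$. An assignment is \emph{sorted by} a vector $\pi$ if higher types occupy positions with weakly higher $\pi_j$. By the rearrangement inequality, these assignments maximize $\pi^\top a^{(m)}$. Let $m^+$ and $m^-$ be sorted by $b$ and $-b$, and write $B^\pm:=B(m^\pm)$.

\subsection{Stage 2: evaluation and payoffs}

The competition matrix $W$ is nonnegative with zero diagonal. Let $\beta\ge0$ and $P:=\beta W$. The payoff at position $j$ is
\[
U\Phi(z_j)-vE_j,\qquad z_j:=\frac{x_j-(Px)_j}{\sigma},
\]
where $U,v,\sigma>0$, and $\Phi$ and $\phi$ are the standard normal distribution function and density. Efforts above $U/v$ are strictly dominated. A \emph{correlated equilibrium} is a random profile $E$ such that nobody gains by replacing her effort with a measurable function of it. This includes all mixed Nash equilibria.

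Let $\uw:=v\sigma/(U\phi(0))$. The marginal return to effort is $U\phi(z_j)\omega/\sigma$, so zero effort is strictly dominant when $\omega\le\uw$. For $\omega\ge\uw$, let $\bz=\bz(\omega):=\sqrt{2\log(\omega/\uw)}$, so that $U\phi(\bz)\omega/\sigma=v$. We write $\rho$ for the spectral radius and maintain the following throughout.

\begin{assumption}[Standing assumption]\label{ass:standing}
$\uw<1$, and either $\alpha\ge0$ or $\rho(P)<1$.
\end{assumption}

The first part only excludes organizations in which nobody ever works. The second allows every $\beta$ and $W$ when $\alpha\ge0$.

\subsection{Stage 1: planner's problem}

For $s\in(0,1]$, the planner solves
\begin{equation}\label{eq:problem}
V(s):=\max\Big\{s\,\one^\top E+(1-s)B(m):\ E\text{ is a pure equilibrium at }(\omega,m)\Big\},
\end{equation}
over all $\omega\in(0,1]$, all $m$ and all such $E$. As in Appendix~A.6 of CC, a policy is available whenever it has a pure equilibrium, and it is credited with its best one.

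One function organizes the analysis. For $\omega\in[\uw,1]$ and $\delta\in\mathbb R$, let
\begin{equation}\label{eq:f}
f(\omega,\delta):=\frac{\sigma\bz-(1-\omega)\delta}{\omega},
\qquad\text{so that}\qquad
\frac{\partial f}{\partial\omega}=\frac{\sigma}{\omega^2}\Big(\frac1\bz-\bz+\frac\delta\sigma\Big).
\end{equation}
Define
\[
\zeta(\delta):=\frac{\delta/\sigma+\sqrt{(\delta/\sigma)^2+4}}2,\qquad
\widehat\omega(\delta):=\uw e^{\zeta(\delta)^2/2},\qquad
\omega^*(\delta):=\min\{1,\widehat\omega(\delta)\}.
\]
Then $f(\cdot,\delta)$ increases strictly up to $\omega^*(\delta)$ and decreases strictly afterwards, and $\omega^*$ is nondecreasing. The peak value $\psi(\delta):=f(\omega^*(\delta),\delta)$ is nonincreasing. Where $\widehat\omega(\delta)<1$,
\begin{equation}\label{eq:psi}
\psi(\delta)=\delta+\frac{\sigma}{\widehat\omega(\delta)\zeta(\delta)},\qquad
\psi'(\delta)=-\frac{1-\widehat\omega(\delta)}{\widehat\omega(\delta)}.
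\end{equation}

\paragraph{The two-policy rule.} When $\rho(P)<1$, let $q:=(I-P)^{-1}\one$ be the vector of Katz centralities, and put $Q:=\one^\top q$ and $\delta^\pm:=(B^\pm+n\alpha)/Q$. In this notation, the three assumptions of CC are:
\begin{itemize}
\item[(C1)] $\rho(P)<1$.
\item[(C2)] For some $\omega^I\in(\uw,1]$, we have $0<\sigma\bz q_j-(1-\omega)c_j^{(m)}<2\sigma\bz$ for all $j$, all $m$ and all $\omega\in[\omega^I,1]$.
\item[(C3)] $\omega^I\le\widehat\omega(\delta^-)<\widehat\omega(\delta^+)\le1$.
\end{itemize}
CC restrict $\omega$ to $[\omega^I,1]$ and select the all-active equilibrium. They show that $(\widehat\omega(\delta^+),m^+)$ is optimal below a cutoff value of $s$, and that $(\widehat\omega(\delta^-),m^-)$ is optimal above it. Without (C3), the two weights are projected onto $[\omega^I,1]$. At $\omega=1$, condition (C2) says that $q_j<2$ for every $j$.

\section{Analysis}\label{sec:analysis}

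\subsection{Stage 2 equilibrium}

Call $d^{(m)}:=(I-P)c^{(m)}$ the vector of \emph{net advantages}. The effort that position $j$ needs to reach the margin $\bz$ is
\begin{equation}\label{eq:r}
r_j(E):=f\big(\omega,d_j^{(m)}\big)+(PE)_j,
\qquad\text{since}\qquad
z_j=\bz+\frac\omega\sigma\big(E_j-r_j(E)\big).
\end{equation}
It does not depend on $E_j$. For $z>0$, let $\Lambda(z)$ be the root $\lambda>2$ of
\begin{equation}\label{eq:Lambda}
\Phi(z)-\Phi(z-\lambda z)=\lambda z\phi(z),
\end{equation}
and put $\ell(\omega):=\sigma\bz\Lambda(\bz)/\omega$. This is the most an agent will do to catch up.

\begin{lemma}[Best responses]\label{lem:br}
The function $\Lambda$ is well defined and strictly increasing on $(0,\infty)$. It extends to an even real-analytic function on $\mathbb R$ with $\Lambda(0)=3$. For $\omega>\uw$, the set of best responses at position $j$ is $\{r_j\}$ if $0<r_j<\ell(\omega)$, it is $\{0,r_j\}$ if $r_j=\ell(\omega)$, and it is $\{0\}$ otherwise.
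\end{lemma}
\proofinapp{app:br}

A position is \emph{active} if $E_j>0$. An idle position is \emph{complacent} if $r_j\le0$ and \emph{discouraged} if $r_j>0$. A position is \emph{on the brink} if $r_j=\ell(\omega)$.

Call $A\subseteq J$ \emph{admissible} if $A=\varnothing$ or $\rho(P_{AA})<1$. Subsets of admissible sets are admissible. For admissible $A$, let $E^A=E^A(\omega,m)$ solve the linear system $E_j=r_j(E)$ on $A$ and $E_j=0$ off $A$. When $\rho(P)<1$, define the \emph{envelope} $\bar E:=\max_{A\subseteq J}E^A$, with the maximum taken coordinate by coordinate.

\begin{proposition}[Second-stage equilibria]\label{prop:stage2}
Fix $m$ and $\omega>\uw$.
\begin{enumerate}
\item The pure equilibria are exactly the profiles $E^A$, with $A$ admissible, such that
\begin{equation}\label{eq:eqcond}
r_j(E^A)\in(0,\ell(\omega)]\ \text{ for }j\in A,\qquad
r_j(E^A)\notin(0,\ell(\omega))\ \text{ for }j\notin A.
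\end{equation}
\item Suppose $\rho(P)<1$. Every correlated equilibrium satisfies $E\le\bar E$ almost surely. The envelope is a pure equilibrium if and only if $\max_j\bar E_j\le\ell(\omega)$. If $\max_j\bar E_j\le2\sigma\bz/\omega$, it is the only correlated equilibrium.
\end{enumerate}
\end{proposition}
\proofinapp{app:stage2}

Under (C1) and (C2), the envelope on $[\omega^I,1]$ is the all-active profile $E^J=(\sigma\bz q-(1-\omega)c^{(m)})/\omega$. Part~2 shows that the equilibrium selected by CC is then the only one, even allowing for correlation.

\subsection{Planner's optimal evaluation and assignment}

For nonempty admissible $A$, let $p^A$ equal $(I-P_{AA}^\top)^{-1}\one$ on $A$ and zero elsewhere. This is the Katz--Bonacich influence of each position within $A$. Define
\[
Q_A:=\one^\top p^A,\qquad
\delta_A(m):=\frac{(p^A)^\top d^{(m)}}{Q_A},\qquad
\omega_A(m):=\omega^*\big(\delta_A(m)\big).
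\]
Thus $\delta_A(m)$ is a weighted average of the net advantages in $A$. Since $f$ is affine in $\delta$, we have $\one^\top E^A=Q_Af(\omega,\delta_A(m))$. Output at $E^A$ is therefore
\begin{equation}\label{eq:WA}
\mathcal W_A(\omega,m):=sQ_Af\big(\omega,\delta_A(m)\big)+(1-s)B(m),
\end{equation}
which is single-peaked in $\omega$ with peak $\omega_A(m)$.

Let $\mu^A_j:=0$ for $j\in A$ and $\mu^A_j:=1+(P^\top p^A)_j$ for $j\notin A$. Then $(I-P^\top)p^A=\one-\mu^A$, so $Q_A\delta_A(m)=(\one-\mu^A)^\top c^{(m)}$. Up to a term that does not depend on $m$, it follows that $\mathcal W_A(\omega,m)$ equals $\pi^A(\omega)^\top a^{(m)}$, where
\begin{equation}\label{eq:index}
\pi^A(\omega):=\Big(1-\frac s\omega\Big)b+s\,\frac{1-\omega}{\omega}\,M^\top\mu^A .
\end{equation}
The first term is the index of CC. The second is a premium for spillovers onto idle positions. Advantage that lands on an idle agent displaces none of her effort, and it raises the benchmark of the active agents who are compared with her.

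Let $\Omega$ consist of the weights $\omega_A(m)$ and the solutions $\omega\in(\uw,1]$ of $r_j(E^A(\omega,m))=\ell(\omega)$, for all $j$, $m$ and nonempty admissible $A$. This set does not depend on $s$.

\begin{proposition}[Optimal policy on the whole range]\label{prop:general}
Problem~\eqref{eq:problem} has a solution, and $\Omega$ is finite. Let $(\omega,m,E)$ be a solution whose active set $A$ is nonempty.
\begin{enumerate}
\item Either $\omega=\omega_A(m)$ or some position is on the brink. In particular, $\omega\in\Omega$.
\item The assignment $m$ maximizes $\pi^A(\omega)^\top a^{(m')}$ among all $m'$ such that $(\omega,m')$ has a pure equilibrium in which no position of $A$ is discouraged.
\end{enumerate}
Consequently, $V(s)$ is the largest of $(1-s)B^+$ and the finitely many values $\mathcal W_A(\omega,m)$ with $\omega\in\Omega$ that satisfy \eqref{eq:eqcond}. Along any selection of solutions, total effort is nondecreasing in $s$ and $B(m)$ is nonincreasing.
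\end{proposition}
\proofinapp{app:general}

One conclusion of CC is thus fully general. Except at finitely many values of $s$, a planner who induces any effort does not evaluate by true output.

When discouragement does not bind, the solution is explicit and holds for all equilibrium concepts. Suppose $\rho(P)<1$ and put $b^A:=b-M^\top\mu^A$. The index \eqref{eq:index} equals $(1-s)b-s\frac{1-\omega}\omega b^A$. It is therefore a nonnegative multiple of $(1-\tau)b-\tau b^A$ for some $\tau\in[0,1]$. As functions of $\tau$, two coordinates of this vector either coincide or cross at most once. The crossings cut $[0,1]$ into at most $\binom n2+1$ closed intervals, and on each a single assignment is sorted by the vector throughout. Let $\mathcal M_A$ contain one such assignment per interval, and define
\begin{equation}\label{eq:Vbar}
\bar V(s):=\max_{\varnothing\ne A\subseteq J}\ \max_{m\in\mathcal M_A}
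\Big\{sQ_A\psi\big(\delta_A(m)\big)+(1-s)B(m)\Big\}.
\end{equation}

\begin{proposition}[Closed-form optimal policy]\label{prop:closed}
Suppose $\rho(P)<1$.
\begin{enumerate}
\item No policy yields expected output above $\bar V(s)$ in any correlated equilibrium.
\item Let $(A,m)$ attain the maximum in \eqref{eq:Vbar}, and let $\omega=\omega_A(m)$. If $\max_jE^A_j(\omega,m)\le\ell(\omega)$, then $E^A$ is a pure equilibrium with output $\bar V(s)$. The policy $(\omega,m)$ is then optimal whether equilibria are pure, mixed or correlated.
\end{enumerate}
\end{proposition}
\proofinapp{app:closed}

The test in part~2 concerns a single policy. To guarantee it in advance, let $\underline d:=\min_{j,m}d_j^{(m)}$ and $\omega_0:=\omega^*(\underline d)$. Every $\omega_A(m)$ is at least $\omega_0$, because $\delta_A(m)$ is an average of net advantages. So the following suffices.

\begin{assumption}[No discouragement]\label{ass:nd}
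$\rho(P)<1$, and $\max_j\bar E_j(\omega,m)\le\ell(\omega)$ for all $m$ and all $\omega\in[\omega_0,1]$.
\end{assumption}

Unlike (C2), this allows any number of agents to be complacent. We impose it only where stated.

\begin{corollary}[Primitive conditions]\label{cor:two}
Suppose $\rho(P)<1$.
\begin{enumerate}
\item Assumption~\ref{ass:nd} holds if $\underline d\ge0$ and $\max_jq_j\le\Lambda(\bz(\omega_0))$. In particular, it holds if $\underline d\ge0$ and $\max_jq_j\le3$.
\item Suppose $B^+>B^-$ and $(1-\omega_0)c_j^{(m)}\le\sigma\bz(\omega_0)q_j$ for all $j$ and $m$. Then $\bar V(s)$ is attained with $A=J$, by $(\omega^*(\delta^+),m^+)$ for $s\le s^\star$ and by $(\omega^*(\delta^-),m^-)$ for $s\ge s^\star$, where
\[
s^\star=\frac{B^+-B^-}{B^+-B^-+Q\psi(\delta^-)-Q\psi(\delta^+)}.
\]
The selected policy is optimal on the whole range if it satisfies $\max_jE_j^J\le\ell(\omega)$.
\end{enumerate}
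\end{corollary}
\proofinapp{app:closed}

Part~2 contains Proposition~A.1 of CC. In addition to (C1)--(C3), that result assumes $\widehat\omega(\delta_A(m))\ge\omega^I$ for all $A$ and $m$. This says $\omega_0\ge\omega^I$, and then (C2) implies our conditions. Proposition~3 of CC is recovered as well. The proof of Proposition~\ref{prop:closed} applies unchanged on $[\omega^I,1]$ if $\omega^*$ denotes the projection of $\widehat\omega$ onto that interval. Under (C2) only $A=J$ is needed there, and one can take $\mathcal M_J=\{m^+,m^-\}$.

\subsection{Optimal policy under uniform comparisons}

Suppose each agent is compared with the average of the others, so $w_{jk}=1/(n-1)$ for $j\ne k$, and let $\beta<1$. Position $k$ scales its occupant's type by $\gamma_k$, and a share $\eta$ of the result spills over to everyone:
\begin{equation}\label{eq:uniform}
M=(I+\eta\one\one^\top)\operatorname{diag}(\gamma),\qquad
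0\le\eta(1-\beta)\le\frac\beta{n-1}.
\end{equation}
The upper bound says that a colleague's talent raises one's benchmark at least as much as one's own advantage. Assume $a_1<\dots<a_n$ and $0<\gamma_1<\dots<\gamma_n$, and write $[k]:=\{1,\dots,k\}$. Let $m^k$ reverse the bottom $k$ agents:
\[
m^k(i)=k+1-i\ \text{ for }i\le k,\qquad m^k(i)=i\ \text{ for }i>k.
\]
Then $m^1=m^+$ and $m^n=m^-$. For $k\ge2$, put
\[
\omega_k:=\omega_{[k]}(m^k),\qquad T_k:=Q_{[k]}\psi\big(\delta_{[k]}(m^k)\big),\qquad B_k:=B(m^k).
\]
Let $k^+\in[n]$ maximize $Q_{[k]}\psi(\delta_{[k]}(m^+))$, with maximum $T^+$, and put $\omega^+:=\omega_{[k^+]}(m^+)$. Finally, let
\[
\bar s:=\min_{k\ge2:\ T_k>T^+}\ \frac{B^+-B_k}{B^+-B_k+T_k-T^+},
\]
with $\bar s:=1$ if there is no such $k$.

\begin{proposition}[Positive sorting at the top, negative at the bottom]\label{prop:uniform}
In this setting, maintain Assumption~\ref{ass:nd}. The following holds whether equilibria are pure, mixed or correlated.
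\begin{enumerate}
\item If $s\le\bar s$, then $(\omega^+,m^+)$ is optimal. If $\eta=0$ and $k^+\ge2$, then $\omega^+\ge\bar s$.
\item If $s>\bar s$, then $(\omega_k,m^k)$ is optimal for any $k=k(s)$ that maximizes $sT_k+(1-s)B_k$. The top $n-k$ agents are idle, and $\omega_k<s$.
\item Both $k(s)$ and $\omega_{k(s)}$ are nondecreasing on $(\bar s,1]$.
\end{enumerate}
\end{proposition}
\proofinapp{app:uniform}

An idle agent's talent adds to output and costs no effort, so the planner gives it the largest multiplier. Among those who work, advantage displaces effort, and negative sorting keeps advantage low. As effort becomes more valuable, more agents are moved into the second group.

\paragraph{Empirical implications.} The correlation between talent and position quality can have opposite signs at the top and the bottom of one organization. Moreover, above the first cutoff the evaluation weight rises with the importance of effort, whereas the two-policy rule holds it constant.

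\begin{example}
Let $a=(1,2,3)$, $\gamma=(0.2,0.4,0.6)$, $\alpha=\beta=\eta=0$, $\sigma=1$ and $\uw=0.01$. Assumption~\ref{ass:nd} holds by Corollary~\ref{cor:two}. Up to rounding, the solution is:
\[
\begin{array}{lcccc}
\text{range of }s & a^{(m)} & \text{active set} & \omega & \text{total effort}\\ \hline
s<0.0218 & (1,2,3) & \{1,2\} & 0.0227 & 69.76\\
0.0218<s<0.0928 & (2,1,3) & \{1,2\} & 0.0210 & 78.72\\
s>0.0928 & (3,2,1) & \{1,2,3\} & 0.0262 & 84.59
\end{array}
\]
In the middle range, neither assortative assignment is optimal.
\end{example}

\section{Policy Regimes and the Loss from Two Policies}\label{sec:regimes}

\subsection{The number of regimes}

Let $T(m)$ be the largest total equilibrium effort under $m$ over all weights. Then $V(s)=\max_m\{sT(m)+(1-s)B(m)\}$ is piecewise linear. A \emph{regime} is a maximal nondegenerate interval on which $V$ is affine. If the two-policy rule extended to the whole range, there would be at most two regimes under (C1)--(C3).

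\begin{proposition}[Number of regimes]\label{prop:regimes}
\leavevmode
\begin{enumerate}
\item Under Assumption~\ref{ass:nd}, there are at most $(2^n-1)\big(\binom n2+1\big)$ regimes. For every even $n$, some organization satisfies Assumption~\ref{ass:nd} and (C1)--(C3) and has $\binom n{n/2}$ regimes.
\item There are always at most $n!$ regimes. For every $n\ge3$, some organization satisfies (C1)--(C3) and has $n!$ regimes. In it, each assignment is the unique optimal assignment on an open interval of $s$.
\end{enumerate}
In both constructions all cutoffs exceed $\omega^I$, and the conclusions are the same for pure, mixed and correlated equilibria.
\end{proposition}
\proofinapp{app:regimes}

Since $\binom n{n/2}\ge2^n/(n+1)$, the first bound is tight up to a polynomial factor. The second is exact. These examples do not contradict Proposition~3 of CC, which concerns weights in $[\omega^I,1]$. They show that its assumptions do not make that restriction harmless.

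The link between sorting and the sign of $\omega-s$ also fails. In the first construction the optimal weight is close to $0.037$, and $m^+$ is optimal for some $s>0.06$. The planner then underweights effort and still sorts positively.

\subsection{Output loss and computational difficulty}

\begin{proposition}[Loss and hardness]\label{prop:loss}
\leavevmode
\begin{enumerate}
\item There are organizations satisfying (C1)--(C3) in which, at $s=1$, no policy with $\omega\ge\omega^I$ attains more than a fraction $e^{-n/2+O(\sqrt n)}$ of $V(1)$.
\item Finding an optimal assignment is NP-hard. This remains true under Assumption~\ref{ass:nd} and (C1)--(C3), with two types, symmetric $M$, $\beta=0$ and $s=1$.
\end{enumerate}
\end{proposition}
\proofinapp{app:loss}

For a given active set, Proposition~\ref{prop:closed} requires only sorting. The hard part is deciding who should work. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time rule can replace the maximization over $A$ in \eqref{eq:Vbar} for general spillovers.

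\section{Conclusion}\label{sec:conclusion}

We have solved the evaluation and assignment problem of CC without requiring that everyone work. Their finding that evaluation should differ from output survives. Their two policies become members of a larger family indexed by who works. Complacency adds a premium to the sorting index, and discouragement can pin the weight at the point where an agent is about to give up.

One case remains open. When $\rho(P)\ge1$, or when the test in Proposition~\ref{prop:closed} fails, our characterization covers pure equilibria, the solution concept of CC. We do not determine the best mixed equilibrium there, although $\bar V(s)$ bounds its value whenever $\rho(P)<1$.

\appendix
\numberwithin{lemma}{section}
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:br}}\label{app:br}

\begin{proof}
Equation~\eqref{eq:Lambda} is equivalent to $F(\lambda,z)=0$, where
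\[
F(\lambda,z):=\int_{1-\lambda}^1\frac{e^{z^2(1-y^2)/2}-1}{z^2/2}\,dy .
\]
With the integrand read as $1-y^2$ at $z=0$, the function $F$ is analytic on $\mathbb R^2$ and even in $z$. We have $F(2,z)>0$. For $\lambda>2$, the derivative $\partial F/\partial\lambda$ is negative and decreasing in $\lambda$. So there is a unique root $\Lambda(z)>2$, and it is even and analytic by the implicit function theorem. Since $\int_{-2}^1(1-y^2)\,dy=0$, we get $\Lambda(0)=3$. For $u\ne0$, the ratio $(e^{\tau u}-1)/\tau$ is strictly increasing in $\tau$. Hence $F$, and therefore $\Lambda$, is strictly increasing in $z>0$.

By \eqref{eq:r}, the agent at $j$ chooses $z_j\ge\bz-\omega r_j/\sigma$ to maximize $h(z_j):=\Phi(z_j)-\phi(\bz)z_j$. The function $h$ decreases strictly on $(-\infty,-\bz]$, increases strictly on $[-\bz,\bz]$, and decreases strictly on $[\bz,\infty)$. If $r_j\le0$, zero effort is thus uniquely optimal. If $r_j>0$, only the efforts $0$ and $r_j$ can be optimal. By \eqref{eq:Lambda}, $h(\bz-\Lambda(\bz)\bz)=h(\bz)$. So $r_j$ is better than, as good as, or worse than zero according as $r_j$ is below, at, or above $\ell(\omega)$.
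\end{proof}

\subsection{Proof of Proposition~\ref{prop:stage2}}\label{app:stage2}

Write $t_+:=\max\{t,0\}$ and fix an admissible set $N$. Call $E$ a \emph{subsolution} on $N$ if $E_j\le r_j(E)_+$ on $N$ and $E_j=0$ off $N$. Call $E$ a \emph{supersolution} on $N$ if $E\ge0$ and $E_j\ge r_j(E)$ on $N$.

\begin{lemma}[Comparison]\label{lem:comp}
There is a unique profile $\bar E^N$ with $E_j=r_j(E)_+$ on $N$ and $E_j=0$ off $N$. It lies above every subsolution and below every supersolution. Moreover, $\bar E^N\ge E^A$ for all $A\subseteq N$, with equality when $A$ is the support of $\bar E^N$. In particular, $\bar E^N$ is continuous in $\omega$, and $\bar E^J=\bar E$ when $\rho(P)<1$.
\end{lemma}

\begin{proof}
Let $E$ be a subsolution, $E'$ a supersolution, and $\Delta:=(E-E')_+$. Then $\Delta$ vanishes off $N$. On $N$,
\[
E_j-E_j'\le r_j(E)_+-r_j(E')_+\le(P\Delta)_j .
\]
So $\Delta_N\le P_{NN}\Delta_N\le P_{NN}^t\Delta_N\to0$ as $t\to\infty$, which gives $E\le E'$. This proves uniqueness and the two bounds. For existence, iterate the monotone map $E_N\mapsto r_N(E)_+$ from zero. The iterates increase and are bounded by $(I-P_{NN})^{-1}r_N(0)_+$, so they converge to a fixed point. Finally, each $E^A$ with $A\subseteq N$ is a subsolution, and $\bar E^N$ solves the linear system associated with its own support.
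\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stage2}]
\emph{Part 1.} Let $E$ be a pure equilibrium, and let $N$ be the set of positions that are not discouraged. We claim that $N$ is admissible. This is clear if $\rho(P)<1$. If $\alpha\ge0$, then $x\ge0$. Since $z_j\ge\bz$ on $N$, we get $x_N\ge P_{NN}x_N+\sigma\bz\one$. So $x_N$ is strictly positive and exceeds $P_{NN}x_N$ in every coordinate, which implies $\rho(P_{NN})<1$.

The active set $A\subseteq N$ is therefore admissible. Lemma~\ref{lem:br} gives $E=E^A$ and \eqref{eq:eqcond}, and it also gives the converse.

\emph{Part 2.} Take a correlated equilibrium. Let $E^{\rm hi}$ and $E^{\rm lo}$ be the vectors of essential suprema and infima of efforts. Suppose $E_j^{\rm hi}>t:=r_j(E^{\rm hi})_+$. Almost surely $r_j(E)\le t$, so the payoff at $j$ decreases strictly in own effort above $t$. Replacing $E_j$ by $\min\{E_j,t\}$ is then profitable, a contradiction. Hence $E^{\rm hi}$ is a subsolution on $J$, and $E\le\bar E$ almost surely.

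Since $\bar E_j=r_j(\bar E)_+$, Lemma~\ref{lem:br} shows that $\bar E$ is an equilibrium exactly when $\max_j\bar E_j\le\ell(\omega)$.

Now let $\max_j\bar E_j\le2\sigma\bz/\omega$, and suppose $E_j^{\rm lo}<t:=r_j(E^{\rm lo})$. Almost surely $t\le r_j(E)\le\bar E_j\le2\sigma\bz/\omega$. By \eqref{eq:r}, own efforts in $[0,t]$ give margins in $[-\bz,\bz]$, where the payoff increases strictly. Replacing $E_j$ by $\max\{E_j,t\}$ is then profitable, a contradiction. So $E^{\rm lo}$ is a supersolution, and $E=\bar E$ almost surely.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:general}}\label{app:general}

\begin{proof}
\emph{Existence.} All weights up to $\uw$ give zero effort, so we may take $\omega\in[\uw,1]$. For each $m$, the equilibrium pairs $(\omega,E)$ form a closed subset of $[\uw,1]\times[0,U/v]^n$ that contains $(\uw,0)$. The maximum is therefore attained.

\emph{Finiteness.} Fix $A$, $m$ and $j$. The quantity $\omega r_j(E^A)$ is a linear function of $(\bz,1-\omega)$. With $z=\bz$, the brink equation thus reads
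\[
z\Lambda(z)-\kappa_1z=\kappa_2\big(1-\uw e^{z^2/2}\big)
\]
for constants $\kappa_1,\kappa_2$. Both sides are analytic on $\mathbb R$. If there were infinitely many solutions in $[0,\bz(1)]$, the equation would hold identically. The left side is odd and the right side is even, so both would vanish. Then $\Lambda$ would be constant, contradicting Lemma~\ref{lem:br}.

\emph{Part 1.} We have $\omega>\uw$ and $E=E^A$. Suppose no position is on the brink, and let $N\supseteq A$ be the set of positions that are not discouraged. It is admissible by the preceding proof, and $E=\bar E^N$. Also $r_j(E)<\ell(\omega)$ on $N$ and $r_j(E)>\ell(\omega)$ off $N$. By continuity, these strict inequalities persist at $\bar E^N(\omega',m)$ for all $\omega'\le1$ near $\omega$. That profile is therefore an equilibrium, and it dominates $E^A(\omega',m)$. Optimality gives $\mathcal W_A(\omega',m)\le\mathcal W_A(\omega,m)$. So $\omega$ is a local maximizer of the single-peaked function $\mathcal W_A(\cdot,m)$, and $\omega=\omega_A(m)$.

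\emph{Part 2.} Let $E'$ be a pure equilibrium at $(\omega,m')$ in which no position of $A$ is discouraged. It is a supersolution on $A$, so $E'\ge E^A(\omega,m')$ by Lemma~\ref{lem:comp}. Hence
\[
\mathcal W_A(\omega,m')\le s\one^\top E'+(1-s)B(m')\le V(s)=\mathcal W_A(\omega,m),
\]
and the claim follows from \eqref{eq:index}.

The formula for $V(s)$ follows from part~1 and Proposition~\ref{prop:stage2}, since the best outcome with zero effort is $(1-s)B^+$.

\emph{Monotonicity.} Let $s<s'$, and let $(T,B)$ and $(T',B')$ be the total effort and total advantage at corresponding solutions. Each solution is feasible in the other problem, so
\[
\frac{1-s'}{s'}(B-B')\le T'-T\le\frac{1-s}s(B-B').
\]
This gives $B\ge B'$ and then $T'\ge T$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:closed} and Corollary~\ref{cor:two}}\label{app:closed}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
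Let $\omega$ range over $[\uw,1]$. By Lemma~\ref{lem:comp},
\begin{equation}\label{eq:relax}
\max_{\omega,m}\big\{s\one^\top\bar E(\omega,m)+(1-s)B(m)\big\}
=\max_{A\ne\varnothing}\max_{\omega,m}\mathcal W_A(\omega,m).
\end{equation}
The empty set can be omitted because $E^J(1,m)$ is strictly positive. Take a maximizer $(A,\omega,m)$ on the right. Replace $m$ by a member $m'$ of $\mathcal M_A$ that is sorted by $\pi^A(\omega)$, and then replace $\omega$ by $\omega_A(m')$. Neither step lowers $\mathcal W_A$, so \eqref{eq:relax} equals $\bar V(s)$. Part~1 now follows from Proposition~\ref{prop:stage2}, and from the fact that weights up to $\uw$ give zero effort.

At any triple with $\mathcal W_A(\omega,m)=\bar V(s)$, equation~\eqref{eq:relax} gives $\one^\top\bar E\le\one^\top E^A$. Since $E^A\le\bar E$, it follows that
\begin{equation}\label{eq:tight}
E^A(\omega,m)=\bar E(\omega,m).
\end{equation}
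By Proposition~\ref{prop:stage2}, this profile is an equilibrium if its coordinates are at most $\ell(\omega)$. This proves part~2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
If $\underline d\ge0$, then $f(\omega,d_j^{(m)})\le\sigma\bz/\omega$, so $\sigma\bz q/\omega$ is a supersolution on $J$. Hence $\bar E_j\le\sigma\bz q_j/\omega$. Part~1 follows because $\Lambda$ is increasing and exceeds $3$.

In part~2, the hypothesis implies $(1-\omega)c_j^{(m)}\le\sigma\bz(\omega)q_j$ for every $\omega\in[\omega_0,1]$. So $E^J\ge0$, and hence $\bar E=E^J$, on that interval. The maximum in \eqref{eq:relax} is attained at some $\omega_A(m)\ge\omega_0$, so it is attained with $A=J$. Now $\mu^J=0$, $Q_J=Q$ and $\delta_J(m^\pm)=\delta^\pm$. The index $\pi^J$ is a multiple of $b$, so $\bar V(s)$ is the larger of the two values $sQ\psi(\delta^\pm)+(1-s)B^\pm$. These lines cross at $s^\star$. The last claim follows from \eqref{eq:tight}.
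\end{proof}

\subsection{Proof of Proposition~\ref{prop:uniform}}\label{app:uniform}

\begin{proof}
Put $\beta':=\beta/(n-1)$ and $\nu:=\beta'-\eta(1-\beta)$, which is nonnegative by \eqref{eq:uniform}. Given $m$ and a set $A$ of size $k$, write
\[
X:=\sum_{j\in A}\gamma_ja_j^{(m)},\qquad Z:=\sum_{j\notin A}\gamma_ja_j^{(m)},\qquad Y:=X+Z.
\]
Then $B(m)=(1+n\eta)Y$ and $d_j^{(m)}=(1+\beta')\gamma_ja_j^{(m)}-\nu Y+(1-\beta)\alpha$. On $A$, the vector $p^A$ is constant and equal to $p_k:=1/(1-(k-1)\beta')$. Hence
\begin{equation}\label{eq:deltak}
\delta_A(m)=(1+\beta')X/k-\nu Y+(1-\beta)\alpha .
\end{equation}
For fixed $k$ and $\omega$, the value $\mathcal W_A(\omega,m)$ is thus a constant plus
\[
\lambda_2Y-\lambda_1X=(\lambda_2-\lambda_1)Y+\lambda_1Z=(\lambda_2-\lambda_1)X+\lambda_2Z,
\]
where
\[
\lambda_1:=s\frac{1-\omega}\omega p_k(1+\beta')\ge0,\qquad
\lambda_2:=s\frac{1-\omega}\omega kp_k\nu+(1-s)(1+n\eta)\ge0 .
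\]
The sum $Z$ is largest when the top $n-k$ types are matched in order with the top $n-k$ positions. The sum $X$ is smallest when the bottom $k$ types are matched in reverse with the bottom $k$ positions. So $([k],m^+)$ maximizes both $Y$ and $Z$, and it is best if $\lambda_2\ge\lambda_1$. Likewise, $([k],m^k)$ minimizes $X$ and maximizes $Z$, and it is best if $\lambda_2\le\lambda_1$. Maximizing over $\omega$ and $k$ in \eqref{eq:relax} gives
\[
\bar V(s)=\max\Big\{sT^++(1-s)B^+,\ \max_{k\ge2}\big[sT_k+(1-s)B_k\big]\Big\}.
\]
The first entry attains the maximum exactly when $s\le\bar s$. By \eqref{eq:tight} and Assumption~\ref{ass:nd}, the profile associated with a maximizing entry is an equilibrium. This proves the optimality claims, and shows that the top $n-k$ agents are idle in part~2.

For $j\in A$ we have $\pi_j^A(\omega)=(\lambda_2-\lambda_1)\gamma_j$. By \eqref{eq:index}, this is at least $(1-s/\omega)b_j$, with equality if $\eta=0$. Suppose $s>\bar s$ and $\omega_k\ge s$. Then $\lambda_2\ge\lambda_1$, so $m^+$ also attains $\bar V(s)$, a contradiction. Next suppose $\eta=0$, $k^+\ge2$ and $\omega^+<\bar s$. At $s=\bar s$ and $\omega=\omega^+$ we have $\lambda_2<\lambda_1$. Passing from $m^+$ to $m^{k^+}$ keeps $Z$ and strictly lowers $X$, so it gives more than $\bar V(\bar s)$. This is again a contradiction, and parts~1 and~2 follow.

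Among assignments that fix every agent above $k+1$, the assignment $m^{k+1}$ uniquely minimizes $B$. So $B_{k+1}<B_k$, and $k(s)$ is nondecreasing by Proposition~\ref{prop:general}. Let $X_k$ be the value of $X$ at $([k],m^k)$, which is the smallest possible sum over $k$ matched pairs. Deleting the largest term of $X_{k+1}$ leaves $k$ pairs, so $X_k\le\frac k{k+1}X_{k+1}$. Thus $X_k/k$ is nondecreasing, while $Y$ decreases in $k$. By \eqref{eq:deltak}, $\delta_{[k]}(m^k)$ is nondecreasing in $k$, and so is $\omega_k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regimes}}\label{app:regimes}

The upper bounds follow by counting lines: $V$ is a maximum of $n!$ affine functions, and under Assumption~\ref{ass:nd} it equals \eqref{eq:Vbar}. The first construction uses the following lemma.

\begin{lemma}[Two types]\label{lem:twotypes}
Let $n=2k$, with $k$ agents of type $1$ and $k$ of type $2$. Let $\alpha=\beta=0$, $\sigma=1$ and $\uw=0.01$. Suppose $B^-<B^+$ and $0\le c_j^{(m)}-a_j^{(m)}\le0.01$ for all $j$ and $m$. Then Assumption~\ref{ass:nd} holds, (C1)--(C3) hold with $\omega^I=0.06$, and every policy has a unique correlated equilibrium. If $m$ places the low types on $A$, then
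\[
T(m)=k\,\psi\Big(\frac1k\sum_{j\in A}c_j^{(m)}\Big).
\]
\end{lemma}

\begin{proof}
Here $\bar E_j=f(\omega,c_j^{(m)})_+\le\bz/\omega$. This gives Assumption~\ref{ass:nd}, and uniqueness by Proposition~\ref{prop:stage2}. Condition (C1) is trivial. Condition (C2) holds because $\bz(0.06)>1.893>0.94\times2.01$. Condition (C3) holds because $\delta^\pm\in[1.5,1.51]$, so that $\zeta(\delta^\pm)\in[2,2.01]$ and $\widehat\omega(\delta^\pm)\in(0.07,0.08)$.

If a high type works, then $f(\omega,2)>0$, and total effort is at most
\[
kf(\omega,1)+kf(\omega,2)=2kf(\omega,\tfrac32)\le2k\psi(\tfrac32)=k(3+100e^{-2})<16.6\,k .
\]
At $\omega=0.04$ the low types alone supply at least $kf(0.04,1.01)>17.3\,k$. So no high type works at a weight that maximizes total effort. Let $A'$ be the active set at that weight. Since $\one^\top E^{A'}\le\one^\top\bar E$ at all weights, the weight equals $\omega_{A'}(m)\ge\widehat\omega(1)$. Thus $\bz\ge\zeta(1)>1.6$, and every low type works. Hence $A'=A$, which gives the formula.
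\end{proof}

\begin{proof}[Construction for part 1]
Use the parameters of Lemma~\ref{lem:twotypes}. Choose $u\in\mathbb R^n$ with $\one^\top u=1$, with $|u_j-1/n|\le1/(50n)$ for all $j$, and with distinct subset sums. Let
\[
M:=I+\frac1{300n}\one\one^\top+\varepsilon\,u\Big(\frac1n\one-u\Big)^\top .
\]
Suppose the low types occupy $A$, and put $t=t_A:=\sum_{j\in A}u_j\in[0.49,0.51]$. Then $u^\top a^{(m)}=2-t$, so
\[
c_j^{(m)}=a_j^{(m)}+0.005+\varepsilon u_j(t-\tfrac12).
\]
For small $\varepsilon>0$, the matrix $M$ is nonnegative and Lemma~\ref{lem:twotypes} applies. We obtain
\[
B(m)=1.505\,n+\varepsilon(t-\tfrac12),\qquad
T(m)=k\psi\big(1.005+\varepsilon t(t-\tfrac12)/k\big).
\]
Let $\kappa:=-\psi'(1.005)$. Since $0.037<\widehat\omega(1.005)<1$, equation~\eqref{eq:psi} gives $0<\kappa<27$. Up to a term that does not depend on $m$, output is
\[
\varepsilon\big[(1-s)t-s\kappa t(t-\tfrac12)\big]+O(\varepsilon^2).
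\]
The bracket is strictly concave in $t$. It peaks at $t_A$ when $s=s_A$, where $(1-s_A)/s_A=\kappa(2t_A-\frac12)\in(0,14.04)$. In particular, $s_A\in(0.06,1)$.

There are finitely many sets $A$. So for small $\varepsilon$, each $A$ is the unique optimal location of the low types at $s_A$, and hence near $s_A$. This gives $\binom nk$ regimes. Each of them meets $(0.06,1)$, so all cutoffs exceed $\omega^I$.
\end{proof}

\begin{proof}[Construction for part 2]
Let $n\ge3$, $\sigma=1$, $\alpha=0$ and $\beta=0.95$. Let $w_{12}=1$ be the only nonzero entry of $W$. Then $\rho(P)=0$, $q_1=1.95$, $q_j=1$ for $j\ge2$, and $Q=n+0.95$. Define $C>0$ by $C(C+1.3)=Q$, so that $C>1.44$. The vector
\[
c^0:=(0.95\,C-1.3,\ C,\dots,C)^\top
\]
is strictly positive. Take distinct types, and a vector $u$ for which the $n!$ numbers $\xi(m):=u^\top a^{(m)}$ are distinct. With $\mathbf e_j$ denoting a unit vector, let
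\[
M:=\frac{c^0\one^\top}{\sum_ia_i}-\varepsilon(\mathbf e_1+K\mathbf e_3)u^\top .
\]
We first choose $\uw$ small, then $K$, and then $\varepsilon>0$ small. In particular, $M\ge0$. We have $d_1^{(m)}=-D(m)$, where $D(m):=1.3+\varepsilon\xi(m)$. Also $B(m)$ equals a constant minus $(1+K)D(m)$. We will use the identities $1/\omega=(U/v)\phi(\bz)$ and $U/v=\sqrt{2\pi}/\uw$.

\emph{Step 1: effort on the brink is concave.} Let $t(z):=z(\Lambda(z)-1)$, so that $t'(z)>2$ for $z>0$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:R}
R(z):=\phi(z)\big(z+t(z)\big)=\Phi(z)-\Phi(-t(z)),
\end{equation}
and $\ell(\omega)=(U/v)R(\bz)$. Define $z_0$ by $t(z_0)=1.3$. Then $z_0<0.65$. Also $z_0>0.55$, because
\[
\Phi(0.55)-\Phi(-1.3)=0.612\ldots<0.634\ldots=1.85\,\phi(0.55).
\]
In particular, $R(z_0)>0.61$. Differentiate both expressions in \eqref{eq:R} with respect to $t$ and eliminate $dz/dt$. This gives
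\[
\frac{dR}{dt}=\chi\phi(z)+(1-\chi)\phi(t),\qquad \chi:=\frac1{z(z+t)} .
\]
At $z_0$ we have $0<\chi<1$, since $0.55\times1.85>1$. Moreover $\phi(z)>\phi(t)$, and each of $\chi$, $\phi(z)$ and $\phi(t)$ has a negative derivative in $t$. Hence $dR/dt>0$ and $d^2R/dt^2<0$ at $t=1.3$.

\emph{Step 2: weights with $\bz\le1$.} For small $\uw$ and $\varepsilon$, zero effort is strictly dominant at every position $j\ge2$, because $(1-\omega)c_j^{(m)}>1$. By Lemma~\ref{lem:br}, position $1$ is willing to work exactly when
\[
D\le\frac{t(\bz)}{1-\uw e^{\bz^2/2}} .
\]
The right side is strictly increasing in $\bz\in[0,1]$. Let $z_b(D)$ be the point of equality. It is analytic in $(D,\uw)$ near $(1.3,0)$, where it equals $z_0$. For $\bz\ge z_b(D)$ we have $\bz(\bz+D)>1$, so the effort $f(\omega,-D)$ decreases in $\omega$ by \eqref{eq:f}. The largest effort in this range is therefore $(U/v)G(D)$, where $G(D):=R(z_b(D))$. This holds under each equilibrium concept. By Step~1, for small $\uw$ we have $G>0.61$, $G'>0$ and $G''<0$ near $D=1.3$.

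\emph{Step 3: weights with $\bz\ge1$.} Set $\varepsilon=0$. Then $\omega\bar E_j\le(\bz-C)_++\omega C$ for $j\ge2$, and $\omega\bar E_1\le\bz+1.3+0.95\,\omega\bar E_2$. Therefore
\[
\one^\top\bar E\le\frac Uv\,\Gamma(\bz)+QC,\qquad
\Gamma(z):=\phi(z)\big[z+1.3+(Q-1)(z-C)_+\big].
\]
The function $\Gamma$ decreases on $[1,C]$, because $z(z+1.3)>1$ there. For $z\ge C$ it equals $Q\phi(z)(z-C+1/C)$, which decreases because $z(z-C+1/C)\ge1$. So $\Gamma(\bz)\le\Gamma(1)<0.56$. For small $\uw$, it follows that $\one^\top\bar E<0.6\,U/v$ throughout this compact range of weights. By continuity, the same holds for small $\varepsilon$. Proposition~\ref{prop:stage2} and Step~2 now give $T(m)=(U/v)G(D(m))$ under each equilibrium concept.

\emph{Step 4: every assignment is optimal somewhere.} Choose $K$ so that $1+K=(U/v)G'(1.3)$. Up to a positive factor and an additive constant, output under $m$ is
\[
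sG(D)-(1-s)G'(1.3)D\qquad\text{at }D=D(m).
\]
This is strictly concave in $D$ near $1.3$. It peaks at $D(m)$ when $(1-s)/s=G'(D(m))/G'(1.3)$, which defines a value $s_m$ close to $1/2$. The numbers $D(m)$ are distinct. So $m$ is the unique optimal assignment at $s_m$, and hence near $s_m$.

\emph{Step 5: the assumptions of CC hold.} At $\varepsilon=0$, we have $\one^\top c^0/Q=C-1/C$ and $\zeta(C-1/C)=C$. So $\widehat\omega(\delta^\pm)=\omega_C:=\uw e^{C^2/2}$, which is below $1/4$ for small $\uw$. On $[\omega_C,1]$ we have $\bz\ge C\ge c_j^0>0$ and $1\le q_j<2$, so the strict inequalities in (C2) hold there. They therefore hold on $[\omega^I,1]$ for some $\omega^I<\omega_C$. For small $\varepsilon>0$, condition (C2) persists, $B^-<B^+$, and (C3) holds. Each $s_m$ exceeds $\omega^I$, and so do all cutoffs.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loss}}\label{app:loss}

\begin{proof}
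\emph{Part 1.} Use the last construction, in which $V(1)>0.6\,U/v$. For $\omega\ge\omega^I$ the unique equilibrium is $E^J$, so total effort is at most $Q\psi(\delta^-)$. By \eqref{eq:psi}, at $\varepsilon=0$ this equals
\[
Q\Big(C-\frac1C\Big)+\frac Uv\,\frac{Q\phi(C)}C .
\]
For small $\uw$ and then small $\varepsilon$, its ratio to $V(1)$ is at most $2Q\phi(C)/C$. Since $C^2=n+0.95-1.3\,C$, this is $e^{-n/2+O(\sqrt n)}$.

\emph{Part 2.} We reduce from minimum bisection, which is NP-hard \citep{GJS1976}. Given a graph on $n=2k$ vertices, that problem asks for a set $A$ of $k$ vertices minimizing the number $\operatorname{cut}(A)$ of edges that leave $A$. Let $H$ be the adjacency matrix. Use the parameters of Lemma~\ref{lem:twotypes} with
\[
M:=I+\varepsilon\Big(H+\operatorname{diag}(n\one-H\one)+\tfrac12\mathbf e_1\mathbf e_1^\top\Big),\qquad
\varepsilon:=\frac1{200(n+1)} .
\]
This matrix is symmetric and nonnegative. The rows of $M-I$ sum to at most $\varepsilon(n+\frac12)$, and $b_1>b_2$. So the hypotheses of the lemma hold. If the low types occupy $A$, then
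\[
\sum_{j\in A}c_j^{(m)}=k+\varepsilon\Big(kn+\operatorname{cut}(A)+\tfrac12|A\cap\{1\}|\Big).
\]
The function $\psi$ is strictly decreasing on $[1,1.01]$. An optimal assignment at $s=1$ therefore minimizes $\operatorname{cut}(A)+\frac12|A\cap\{1\}|$. Since cuts are integers, $A$ is a minimum bisection.
\end{proof}

\end{document}
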